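# A short proof of strong convergence to the homogeneous cooling state for inelastic Maxwell molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Carrillo and Carvalho proved that, for weak inelasticity, rescaled solutions of the inelastic Maxwell model stay uniformly regular and converge exponentially in $L^1$ to the homogeneous cooling state. We give a short, self-contained proof, valid for every restitution coefficient and every integrable angular kernel. It rests on one observation: by Chebyshev's integral inequality, every scale mixture of $(1+|\xi|)\mathrm e^{-|\xi|}$ is a stationary supersolution of the Fourier-transformed equation.

## 1. Introduction

### The model

Fix a restitution coefficient $e\in[0,1]$ and put $a=(1+e)/2$. Let $b\ge0$ be an even integrable function on $[-1,1]$. Choose the unit of time so that $\int_{S^2}b(\nu\cdot n)\,dn=1$ for unit vectors $\nu$. The inelastic Maxwell model [4] is
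$$
\frac d{dt}\int f_t\,\varphi\,dv=\iiint b\Big(\frac{v-v_*}{|v-v_*|}\cdot n\Big)\big[\varphi(v')-\varphi(v)\big]f_t(v)f_t(v_*)\,dn\,dv\,dv_*,
\tag{1}
$$
where $v,v_*\in\mathbb R^3$, $n\in S^2$ and $v'=v-a((v-v_*)\cdot n)n$.

Fix $m\in(2,3]$. Call a probability density $f_0$ *admissible* if
$$
\int vf_0=0,\qquad \int|v|^2f_0=3,\qquad \int|v|^mf_0<\infty .
$$
The value $3$ only fixes the unit of velocity.

We take for granted the elementary Cauchy theory of (1); see [4, 7]. There is a unique solution among probability densities, and its $m$-th moment is bounded on bounded time intervals. It has mean zero and energy $3\mathrm e^{-2Et}$, where $E=a(1-a)\int(\nu\cdot n)^2\,b(\nu\cdot n)\,dn$. The *rescaled solution*
$$
g_t(v)=\mathrm e^{-3Et}f_t(\mathrm e^{-Et}v)
$$
therefore has energy $3$ at all times.

### Previous results

The rescaled solution converges weakly, at an exponential rate, to a stationary profile $g_\infty$, the *homogeneous cooling state*. This is due to Bobylev and Cercignani [5], Bobylev, Cercignani and Toscani [6], and Bisi, Carrillo and Toscani [3].

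Carlen, Carrillo and Carvalho [7] proved strong convergence. They assume that $e$ is close to $1$ and that the Fisher information $I(f_0)=4\int|\nabla\sqrt{f_0}|^2$ is finite. Their main results, proved for $b(x)=|x|/2\pi$, are:

- **[7, Theorem 1.2].** For admissible $f_0$ and $0<\delta<1$, $\ \sup_{t,\xi}|\xi|^\delta|\hat g_t(\xi)|<\infty$.
- **[7, Theorem 1.3].** If also $|v|^4f_0\in L^1$ and $f_0\in\dot H^r$ for some $r>0$, then $\|g_t-g_\infty\|_{L^1}\le C\mathrm e^{-\gamma t}$ with computable $C,\gamma>0$.

They estimate the growth of the Fisher information and balance it against the weak convergence. They then follow the scheme of Carlen, Gabetta and Toscani [8], using a Sobolev estimate for the gain term, a Nash inequality, interpolation, and a uniform fourth-moment bound.

Furioli, Pulvirenti, Terraneo and Toscani [10] removed the restriction on $e$. They control the tails of $\hat g_t$ directly and then use the same scheme. Their method, introduced in one dimension in [9], discretizes time semi-implicitly, derives a uniform low-frequency bound from the weak convergence, and transfers it to high frequencies.

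For the one-dimensional sticky model, Alonso, Bagland, Cañizo, Lods and Throm [1] replaced the discretization by a comparison principle. Their barrier argument still transfers estimates from low to high frequencies.

### The result

Below, $\lambda_*=\lambda_*(e,b,m)\in(0,1)$ is the explicit constant defined in (8).

**Theorem.** *Let $e\in[0,1]$ and $b$ be arbitrary, let $f_0$ be admissible, and let $0<\lambda<\lambda_*$.*

**(a)** *If $I(f_0)<\infty$, then $|\xi|\,|\hat g_t(\xi)|\le\sqrt{8I(f_0)}$ for all $t\ge0$ and all $\xi$.*

**(b)** *If $f_0\in\dot H^r$ for some $r\ge0$, then for all $t\ge0$*
$$
\|g_t-g_\infty\|_{\dot H^r}\le C\mathrm e^{-\lambda t},\qquad \|g_t-g_\infty\|_{L^1}\le C\mathrm e^{-4\lambda t/7}.
$$
*When $I(f_0)<\infty$, the constant $C$ is computable from $e,b,m,\lambda,r$, $I(f_0)$, $\|f_0\|_{\dot H^r}$ and $\int|v|^mf_0$.*

**(c)** *If $\sup_\xi|\xi|^k|\hat f_0(\xi)|<\infty$ for some $k>0$, then $\sup_{t,\xi}|\xi|^k|\hat g_t(\xi)|<\infty$.*

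Since $|\hat g_t|\le1$, part (a) gives Theorem 1.2 of [7] with the constant $(8I(f_0))^{\delta/2}$, and includes the endpoint $\delta=1$. Part (b) with $m=3$ contains Theorem 1.3 of [7]. It also gives uniform Sobolev bounds, and Sobolev convergence without loss of derivatives.

### What is new

The function
$$
\Phi(x)=(1+x)\mathrm e^{-x}
$$
gives the Fourier transform of the one-dimensional cooling state [2]. Bobylev and Cercignani [5] used it as an upper bound for $\hat g_\infty$. A single dilate of $\Phi$ can dominate $|\hat f_0|$ only when $f_0$ is analytic. The new observation is that *mixtures* of dilates are also supersolutions, and that mixtures can decay as slowly as we wish.

Uniform regularity, which is the main difficulty in [7] and [10], then follows from a one-variable inequality valid at all frequencies and for each collision angle separately. This step needs no evolution of the Fisher information, no time discretization, no transfer between frequency ranges, and no knowledge of the long-time behaviour.

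A single $L^2$ estimate on $\hat g_t-\hat g_\infty$ then replaces the Nash inequality, the Sobolev interpolation and the fourth-moment bound. The idea of proving Sobolev propagation and convergence together is taken from the one-dimensional paper [1].

The new proof is in Sections 3 and 5. Section 4 proves the known weak convergence, which [7] quotes, so that no result on regularity or asymptotics is assumed. Section 6 removes the Fisher information hypothesis and is not needed for the theorems of [7].

## 2. The Fourier equation and a comparison principle

For $\xi\ne0$, let $\langle\cdot\rangle$ denote the average over $n$ with respect to the probability measure $b(n\cdot\xi/|\xi|)\,dn$. Put
$$
\xi^-=a(\xi\cdot n)n,\qquad \xi^+=\xi-\xi^-,\qquad u^\pm=u(\xi^\pm).
$$
At $\xi=0$ we have $\xi^\pm=0$ and no averaging is needed. The function $\phi_t(\xi)=\hat g_t(\xi)=\hat f_t(\mathrm e^{Et}\xi)$ is $C^1$ and satisfies Bobylev's equation
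$$
L\phi=\langle\phi^+\phi^-\rangle,\qquad L=\partial_t+1-E\,\xi\cdot\nabla_\xi .
\tag{2}
$$
To obtain it, take $\varphi=\mathrm e^{-i\xi\cdot v}$ in (1) and apply to $n$ the reflection that exchanges the directions of $\xi$ and $v-v_*$.

The variable $s=(\xi\cdot n)^2/|\xi|^2$ lies in $(0,1)$ almost surely, and its law does not depend on $\xi$. We have $|\xi^+|=p|\xi|$ and $|\xi^-|=q|\xi|$, where $p^2=1-a(2-a)s$ and $q^2=a^2s$. Thus
$$
p,q>0,\qquad p^2+q^2\le1<p+q\quad\text{a.s.},\qquad \langle1-p^2-q^2\rangle=2E .
\tag{3}
$$
Here $1<p+q$ is the strict triangle inequality for $\xi=\xi^++\xi^-$.

Every $C^1$ function $u$ satisfies Duhamel's formula
$$
u_t(\xi)=\mathrm e^{-t}u_0(\mathrm e^{Et}\xi)+\int_0^t\mathrm e^{-(t-\tau)}(Lu)_\tau(\mathrm e^{E(t-\tau)}\xi)\,d\tau .
\tag{4}
$$
We will use it on the balls $D_t=\{|\xi|\le\rho\,\mathrm e^{-Et}\}$, with $\rho>0$ arbitrary. They satisfy $\mathrm e^{E(t-\tau)}D_t=D_\tau$, and each is stable under $\xi\mapsto\xi^\pm$.

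**Lemma 1.** *Let $u$ (complex) and $U$ (real) be $C^1$ on $[0,\infty)\times\mathbb R^3$, and put $z=\max(|u|-U,0)$. If $|u_0|\le U_0$ and $|Lu|\le LU+\langle z^++z^-\rangle$, then $|u|\le U$.*

*Proof.* Let $N(t)=\max_{D_t}z_t$. Applying (4) to $u$ and to $U$ gives $N(t)\le2\int_0^tN(\tau)\,d\tau$. Hence $N=0$ by Gronwall's lemma, for every $\rho$. ∎

## 3. The barrier

Call $\Psi$ a *barrier* if
$$
\Psi(x)=\int\Phi(\ell x)\,\mu(d\ell)
$$
for some probability measure $\mu$ on $(0,\infty)$ with finite mean. Since $\Phi'(x)=-x\mathrm e^{-x}$, a barrier decreases from $1$ to $0$ on $[0,\infty)$, and $\Psi(|\xi|)$ is $C^1$. Dilates of barriers are barriers.

**Proposition 2.** *If $\Psi$ is a barrier and $|\hat f_0(\xi)|\le\Psi(|\xi|)$ for all $\xi$, then*
$$
|\phi_t(\xi)|\le\Psi(|\xi|)\qquad\text{for all }t\ge0\text{ and all }\xi .
\tag{5}
$$

*Proof.* We claim that, for $p,q$ as in (3) and $x\ge0$,
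$$
\Psi(px)\Psi(qx)\le\Psi(x)-\tfrac12(1-p^2-q^2)\,x\Psi'(x).
\tag{6}
$$

First let $\Psi=\Phi$. Put $c=(p^2+q^2)x^2\le x^2$ and
$$
G(y)=\Big(1+y+\frac{y^2-c}2\Big)\mathrm e^{-y},\qquad\text{so that}\qquad G'(y)=-\frac{y^2-c}2\,\mathrm e^{-y}.
$$
The left side of (6) is $G(px+qx)$ and the right side is $G(x)$. Since $G'\le0$ on $[x,\infty)$ and $px+qx\ge x$, the claim holds for $\Phi$.

For general $\Psi$, both $\Phi(\ell px)$ and $\Phi(\ell qx)$ are nonincreasing in $\ell$, so
$$
\iint\big[\Phi(\ell px)-\Phi(\ell'px)\big]\big[\Phi(\ell qx)-\Phi(\ell'qx)\big]\,\mu(d\ell)\,\mu(d\ell')\ge0 .
$$
Expanding gives Chebyshev's inequality
$$
\Psi(px)\Psi(qx)\le\int\Phi(\ell px)\Phi(\ell qx)\,\mu(d\ell).
$$
Now apply (6) for $\Phi$ at the point $\ell x$ and integrate. The right side of (6) is linear in $\Psi$, so the claim follows.

Let $U(\xi)=\Psi(|\xi|)$. Averaging (6) and using (3) gives $\langle U^+U^-\rangle\le LU$. Put $z=\max(|\phi|-U,0)$. Since $|\phi|$ and $U$ take values in $[0,1]$,
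$$
|L\phi|\le\langle|\phi^+||\phi^-|\rangle\le\langle U^+U^-+z^++z^-\rangle\le LU+\langle z^++z^-\rangle .
$$
Lemma 1 gives (5). ∎

**Proof of (a).** Write $I=I(f_0)$. We start with an elementary bound on $\hat f_0$ (see Zhang [11]). Fix $\xi$, and choose $\vartheta$ so that $A:=|\hat f_0(\xi)|=\int f_0\cos(\xi\cdot v+\vartheta)\,dv$. Integration by parts and the Cauchy–Schwarz inequality give
$$
A^2|\xi|^2=\Big|\int\nabla f_0\,\sin(\xi\cdot v+\vartheta)\Big|^2\le I\int f_0\sin^2(\xi\cdot v+\vartheta)\le I(1-A^2).
$$
With $x=|\xi|/\sqrt{2I}$, it follows that
$$
|\hat f_0(\xi)|\le\frac1{\sqrt{1+2x^2}}\le\frac{1+2x}{(1+x)^2}=\int_0^\infty\Phi(\ell x)\,\mathrm e^{-\ell}\,d\ell .
\tag{7}
$$
The second inequality holds because $(1+2x)^2(1+2x^2)-(1+x)^4=4x^3+7x^4$.

The right side of (7) is a barrier, so by Proposition 2 it bounds $|\phi_t(\xi)|$ for all $t$. It is at most $2/x=\sqrt{8I}/|\xi|$. ∎

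## 4. Weak convergence

This section is a version of the known Fourier-metric argument [3, 6, 8]. Define
$$
\lambda_m=\langle1-p^m-q^m\rangle-mE,\qquad \kappa=3a^2\langle s(1-s)\rangle,\qquad \lambda_*=\min(\lambda_m,\kappa).
\tag{8}
$$

Clearly $\kappa>0$ and $\lambda_m<1$. The function $F(x)=3x^2-2x^3$ is strictly increasing on $[0,1]$ and satisfies $F(x)+F(1-x)=1$. So (3) gives
$$
2\lambda_3=\langle F(p)+F(q)-1\rangle>0 .
$$
As $\lambda_m$ is concave in $m$ and $\lambda_2=0$, we get $\lambda_m>0$ for $2<m\le3$. Hence $0<\lambda_*<1$. Fix $0<\lambda<\lambda_*$.

**Proposition 3.** *There is a probability density $g_\infty$, with energy at most $3$, whose Fourier transform $\phi_\infty$ is a stationary solution of (2) and satisfies, for every admissible $f_0$,*
$$
|\phi_\infty(\xi)|\le\Phi(|\xi|),\qquad |\phi_t(\xi)-\phi_\infty(\xi)|\le C\mathrm e^{-\lambda t}(|\xi|^2+|\xi|^m).
\tag{9}
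$$
*The constant $C$ depends on $f_0$ only through a bound on its $m$-th moment.*

*Proof.* Let $\phi,\psi$ be two solutions of (2) with admissible data. By Taylor's formula, $|\phi_0-\psi_0-H|\le C|\xi|^m$ for a quadratic form $H$ with $|H(\xi)|\le\frac32|\xi|^2$. The form $H$ is traceless because the two energies agree.

Write $\xi^-=as\,\xi+\zeta$ and $\xi^+=(1-as)\xi-\zeta$. Then $\zeta\perp\xi$ and $|\zeta|^2=a^2s(1-s)|\xi|^2$. Given $s$, the vector $\zeta$ is uniformly distributed on a circle in $\xi^\perp$. Since $H$ is traceless, its mean on that circle is $-\frac12|\zeta|^2H(\xi)/|\xi|^2$. The conditional mean of $H^\pm$ is therefore $\big(|\xi^\pm|^2-\frac32|\zeta|^2\big)H(\xi)/|\xi|^2$, and so
$$
\langle H^++H^-\rangle=(1-2E-\kappa)H .
$$
Thus $h=\mathrm e^{-\kappa t}H$ solves $Lh=\langle h^++h^-\rangle$, and $w=\phi-\psi-h$ solves
$$
Lw=\big\langle w^+\phi^-+\psi^+w^-+h^+(\phi^--1)+h^-(\psi^+-1)\big\rangle .
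$$
Both $|\phi-1|$ and $|\psi-1|$ are at most $\min(2,\sqrt3|\xi|)\le2|\xi|^{m-2}$. Hence
$$
|Lw|\le\langle|w^+|+|w^-|\rangle+6\,\mathrm e^{-\lambda t}|\xi|^m .
$$
On the other hand, $U=K\mathrm e^{-\lambda t}|\xi|^m$ satisfies $LU=\langle U^++U^-\rangle+(\lambda_m-\lambda)U$. Choose $K\ge6/(\lambda_m-\lambda)$ so that $|w_0|\le U_0$. Lemma 1 gives $|w|\le U$, whence
$$
|\phi_t-\psi_t|\le C\mathrm e^{-\lambda t}(|\xi|^2+|\xi|^m).
\tag{10}
$$

Now take $\psi_0=\mathrm e^{-|\xi|^2/2}$. Apply (10) to $\psi_t$ and $\psi_{t+\tau}$, with one constant for all $\tau\in[0,1]$, and sum a geometric series. This shows that $\psi_t$ has a locally uniform limit $\phi_\infty$, and that the second bound in (9) holds for $\psi$. By (10) it then holds for every $\phi$.

By Lévy's continuity theorem and Fatou's lemma, $\phi_\infty$ is the transform of a probability measure $g_\infty$ with energy at most $3$. Letting $T\to\infty$ in (4) for $\psi_{T+t}$ shows that $\phi_\infty$ is stationary. Finally, $\mathrm e^{-x^2/2}\le\Phi(x)$ because $\log(1+x)\ge x-x^2/2$. Proposition 2 therefore gives $|\phi_\infty(\xi)|\le\Phi(|\xi|)$. In particular, $g_\infty$ has a smooth density. ∎

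Being the weak limit of $g_t$, this $g_\infty$ is the homogeneous cooling state.

## 5. Strong convergence

**Proof of (b).** We use (5) for some barrier $\Psi$. If $I(f_0)<\infty$, as in [7], the barrier is given by (7). Otherwise it is given by Lemma 4 below.

Let $u=\phi-\phi_\infty$. For a ball $D$ centred at $0$, or for $D=\mathbb R^3$, put $\|u\|_D^2=\int_D|\xi|^{2r}|u|^2\,d\xi$.

Let $\xi^>$ be the longer and $\xi^<$ the shorter of $\xi^\pm$, with lengths $p_>|\xi|$ and $p_<|\xi|$. By (3), $\frac12\le p_>\le1$ and $p_<>0$ almost surely. Equation (2) gives
$$
Lu=\big\langle u(\xi^>)\,\phi(\xi^<)\big\rangle+\big\langle\phi_\infty(\xi^>)\,u(\xi^<)\big\rangle=:T_1+T_2 .
$$
Since $\Psi$ decreases to $0$, we can fix $R$ such that
$$
2^{2r+3}\big\langle\Psi(p_<R)^2\big\rangle\le\Big(\frac{1-\lambda}2\Big)^2 .
$$

By (9), $|T_2|\le C\mathrm e^{-\lambda t}(1+|\xi|)^3\,\Phi(|\xi|/2)$ everywhere, and $|T_1|\le C\mathrm e^{-\lambda t}(1+R)^3$ for $|\xi|\le R$. Both contributions have norm at most $C\mathrm e^{-\lambda t}$.

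For $|\xi|>R$, the Cauchy–Schwarz inequality and (5) give
$$
|T_1|^2\le\big\langle\Psi(p_<R)^2\big\rangle\,\big\langle|u(\xi^>)|^2\big\rangle .
$$
Given $s$, if $\xi$ is uniform on the sphere of radius $x$, then by rotation invariance $\xi^>$ is uniform on the sphere of radius $p_>x$. In polar coordinates, therefore,
$$
\int_D|\xi|^{2r}\big\langle|u(\xi^>)|^2\big\rangle\,d\xi=\big\langle p_>^{-2r-3}\,\|u\|_{p_>D}^2\big\rangle\le2^{2r+3}\|u\|_D^2 .
$$
Altogether, with $C$ independent of $D$,
$$
\|(Lu)_t\|_D\le\frac{1-\lambda}2\,\|u_t\|_D+C\mathrm e^{-\lambda t}.
\tag{11}
$$

Let $y(t)=\mathrm e^{\lambda t}\|u_t\|_{D_t}$, which is locally bounded because $|u|\le2$. The dilations in (4) do not increase our norms, since $\|u(c\,\cdot)\|_D=c^{-r-3/2}\|u\|_{cD}$ and $c\ge1$ there. So (4) and (11) give
$$
y(t)\le\|u_0\|_{\mathbb R^3}+\int_0^t\mathrm e^{-(1-\lambda)(t-\tau)}\Big(\frac{1-\lambda}2\,y(\tau)+C\Big)d\tau
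\le\|u_0\|_{\mathbb R^3}+\frac12\sup_{[0,t]}y+\frac C{1-\lambda}.
$$
Hence $y\le2\|u_0\|_{\mathbb R^3}+2C/(1-\lambda)$. This bound is finite by (9) and the hypothesis $f_0\in\dot H^r$, and it does not depend on the radius $\rho$. Letting $\rho\to\infty$ proves
$$
\|g_t-g_\infty\|_{\dot H^r}\le C\mathrm e^{-\lambda t}.
$$

Since $|\hat f_0|\le1$, we also have $f_0\in L^2$, so this estimate holds with $r=0$ too. Both $g_t$ and $g_\infty$ have energy at most $3$. Splitting the integral at $|v|=V$ gives
$$
\|g_t-g_\infty\|_{L^1}\le CV^{3/2}\mathrm e^{-\lambda t}+6V^{-2}.
$$
Take $V=\mathrm e^{2\lambda t/7}$. With the barrier (7), every constant above is computable from the quantities listed in the Theorem. ∎

This completes the proof of Theorems 1.2 and 1.3 of [7].

**Remark.** The refined form of their Theorem 1.2, stated as [7, Theorem 3.3], also follows. Suppose $I(f_0)<\infty$ and $0<\delta<1$. Use the second bound in (9) for $|\xi|\le\mathrm e^{\lambda t/4}$, and use (a) and the first bound in (9) for larger $|\xi|$. This gives
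$$
\sup_\xi|\xi|^\delta|\hat g_t(\xi)-\hat g_\infty(\xi)|\le C\mathrm e^{-(1-\delta)\lambda t/4}.
$$

## 6. Every admissible density lies under a barrier

**Lemma 4.** *For every admissible $f_0$ there is a barrier $\Psi$ with $|\hat f_0(\xi)|\le\Psi(|\xi|)$. If $\hat f_0(\xi)=O(|\xi|^{-k})$, one can take $\Psi(x)=O(x^{-k})$.*

*Proof.* Since $f_0$ is a density, its covariance is positive definite, $|\hat f_0|<1$ away from $0$, and $\hat f_0\to0$ at infinity. Hence, for some $c>0$, we have $|\hat f_0(\xi)|\le1-c|\xi|^2$ whenever $|\xi|\le1$. Moreover, the function
$$
\omega(x)=\max\Big(\mathrm e^{-x},\ \sup_{|\xi|\ge x}|\hat f_0(\xi)|\Big)
$$
is continuous and nonincreasing, tends to $0$, and satisfies $0<\omega(1)<1$.

Let $Y\ge1$ be a random variable with $\mathbb P(Y>x)=\omega(x)/\omega(1)$ for $x\ge1$. Choose $\varepsilon>0$ with $\varepsilon^2/2\le\min(c,1-\omega(1))$, and define the barrier
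$$
\Psi(x)=\mathbb E\,\Phi(\varepsilon x/Y).
$$
Since $\Phi(x)\ge1-x^2/2$,
$$
\Psi(x)\ge\Phi(\varepsilon x)\ge1-cx^2\quad(x\le1),\qquad
\Psi(x)\ge\Phi(\varepsilon)\,\mathbb P(Y>x)\ge\omega(x)\quad(x\ge1).
$$
This proves the first assertion.

If $\hat f_0(\xi)=O(|\xi|^{-k})$, then $\mathbb P(Y>x)\le Cx^{-k}$ for all $x>0$. Using $\Phi(x)=\int_x^\infty y\,\mathrm e^{-y}dy$, we get
$$
\Psi(x)=\int_0^\infty\mathbb P(Y>\varepsilon x/y)\,y\,\mathrm e^{-y}\,dy\le C\,\Gamma(k+2)\,(\varepsilon x)^{-k}.\qquad∎
$$

Lemma 4 and Proposition 2 prove (c), and supply the barrier used in (b) when $I(f_0)=\infty$. The Theorem is proved.
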